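# Flat and natural equivariant quantizations at all weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathonet and Radoux proved that, for operators between densities, a natural projectively invariant quantization exists if and only if an equivariant one exists on flat space. We prove this equivalence for arbitrary tensor bundles and all weights, critical ones included, for projective structures and for odd-dimensional conformal structures. In the projective case we give an explicit existence criterion and formula. In even-dimensional conformal geometry the equivalence fails for certain symbol components, but it holds for the full symbol space of operators between densities. For every parabolic geometry it holds in each order for all targets and all but finitely many source weights.

## 1. Introduction

### Setting

We consider projective structures ($n\ge2$, $G_0=GL(n,\mathbb R)$) and conformal structures ($n\ge3$, $G_0=CO(\eta)$, where $\eta$ is a flat metric of any signature). Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be the algebra of constant, linear and quadratic infinitesimal automorphisms of flat $\mathbb R^n$. Write $\mathcal E$ for the Euler field.

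Let $V,W$ be irreducible tensor representations of $G_0$, twisted by densities of arbitrary real weights. We use the same letters for the associated bundles. Principal symbols of operators $V\to W$ of order $k$ are sections of
$$\Sigma^k=S^k\mathbb R^n\otimes V^*\otimes W.$$
A *quantization* of a submodule $R\subset\Sigma^k$ assigns to each section $S$ of $R$, linearly, an operator $Q(S)$ of order at most $k$ with principal symbol $S$.

- It is *flat* if it is defined on $\mathbb R^n$ and commutes with $\mathfrak g$.
- It is *natural* if it is defined for all structures of the given type and commutes with local isomorphisms. We also require a universal bidifferential formula, polynomial in the jets of a representative connection or metric. For metrics, this refers to coordinates with $g=\eta$ at the point considered.

A natural quantization restricts to a flat one. Quantizing the full symbol space means quantizing every $\Sigma^k$.

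### Previous results

- Following Bordemann [Bo], Mathonet and Radoux [MR1] proved that flat existence implies natural existence for projective structures when $V,W$ are densities.
- For general $V,W$, natural quantizations are known outside critical weights defined by coincidences of Casimir eigenvalues. See Hansoul [Ha] and [MR2] for projective structures, [MR3] for conformal structures, and Čap–Šilhan [ČŠ] for all $|1|$-graded parabolic geometries.
- Kroeske [Kr] constructed invariant pairings on all parabolic geometries outside finitely many weights. He conjectured that the excluded weights are accounted for by invariant linear operators, and proved this for projective structures.
- For conformal densities, Šilhan [Ši] treated all non-critical weights and some critical cases. Michel [Mi] classified the flat case.
- For general bundles over flat $|1|$-graded models, Michel showed that a unique quantization exists exactly when no invariant operator lowers the degree of symbols. He left existence at the other weights open. Conley and Grantcharov [CG] studied the flat projective problem when $V$ is a density bundle.
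- Related results on curved analogues include [ES] for linear conformally invariant operators and [CLY] for bidifferential operators on densities.

### New results

**Theorem A.** *Consider projective structures, or conformal structures in odd dimension. For all $V,W,k$ and $R\subset\Sigma^k$, with no restriction on the weights, $R$ has a natural quantization if and only if it has a flat one.*

*More generally, every multilinear differential operator between weighted tensor bundles on $\mathbb R^n$ that commutes with local automorphisms extends to a natural operator.*

*For conformal structures in even dimension $n$, both statements hold in total order $k<n$. In Riemannian signature, both fail for every even $k>n$.*

To state the projective criterion, identify $\Sigma=\bigoplus_j\Sigma^j$ with the space of maps $f\mapsto(Df)(0)$, where $D$ has constant coefficients. For $X\in\mathfrak g_1$ put
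$$\gamma_XD=-D\circ L_X .$$
These maps commute with each other and send $\Sigma^j$ to $\Sigma^{j-1}$. In the projective case $X=h(x)\mathcal E$ with $h\in\mathbb R^{n*}$, and we write $\gamma_h$ and $L_h$.

Normalize highest weights so that covectors have weight $(1,0,\dots,0)$ and $\lambda$-densities have weight $(\lambda,\dots,\lambda)$. Let $R$ be irreducible of highest weight $\alpha$, and put $|\alpha|=\sum\alpha_i$. By Pieri's rule, the space of polynomial sections of $R$ is multiplicity free:
$$\mathcal P(R)=S(\mathbb R^{n*})\otimes R=\bigoplus_\nu R_\nu,\qquad \nu_1\ge\alpha_1\ge\nu_2\ge\dots\ge\nu_n\ge\alpha_n,\quad \nu-\alpha\in\mathbb Z^n.$$
Define numbers $b_\nu$ and a linear map $\kappa:\mathcal P(R)\to\Sigma$ by
$$b_\nu=\prod_{i=1}^n\ \prod_{j=1}^{\nu_i-\alpha_i}\bigl(|\alpha|+\alpha_i+j-i\bigr),\qquad \kappa(h_1\cdots h_l\,v)=\gamma_{h_1}\cdots\gamma_{h_l}v .$$

**Theorem B.** *An irreducible $R\subset\Sigma^k$ has a natural projectively invariant quantization if and only if $\kappa$ vanishes on every $R_\nu$ with $b_\nu=0$. In that case a flat quantization is given at the origin by*
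$$Q(S)=\sum_{b_\nu\ne0}b_\nu^{-1}\,\kappa(S_\nu),\tag{1}$$
*where $S_\nu$ is the $R_\nu$-component of the Taylor series of $S$. Formula (4) below turns it into a natural one.*

The failure in Theorem A does not affect the direct conformal analogue of [MR1].

**Theorem C.** *Consider conformal structures in any dimension $n\ge3$, and operators from $\lambda$-densities to $\mu$-densities. The full symbol space has a natural quantization if and only if it has a flat one.*

*For even $n$, put $N=n(\mu-\lambda)$ and $m=\frac n2-n\lambda$. These quantizations exist if and only if either $N\notin\{2,3,4,\dots\}$, or*
$$2\le N\le\max(3,n/2)\quad\text{and}\quad m\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}.\tag{2}$$

The last theorem concerns regular parabolic geometries of any type $(G,P)$, with weighted orders and symbols (see §6). Call a bundle *$j$-generic* if, on $G/P$, it is the source of no nonzero invariant operator of order $1,\dots,j$ with completely reducible target.

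**Theorem D.** *Let $V,W$ be irreducible and let $R\subset\Sigma^k$.*

1. *If $V$ or $R$ is $(k-2)$-generic, every invariant bidifferential operator $R\times V\to W$ on $G/P$ extends to a natural one. In particular, flat quantizations of $R$ extend to natural ones.*
2. *If $R$ is $k$-generic, it has a natural quantization.*
3. *Suppose $V$ is $k$-generic. Then $\Sigma^0,\dots,\Sigma^k$ all have natural quantizations if and only if there is no nonzero invariant differential operator $\Sigma^j\to\Sigma^i$ on $G/P$ with $i<j\le k$.*

*For fixed $V$ and $k$, the twist of $V$ by $\lambda$-densities is $k$-generic for all but finitely many $\lambda$.*

In even-dimensional conformal geometry we do not classify the components of order $k\ge n$ for which neither $V$ nor $R$ is $(k-2)$-generic.

## 2. Flat quantizations

**Lemma 1.** *The following are equivalent.*

1. *$R$ has a flat quantization.*
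2. *There is a $G_0$-equivariant linear map $q:\mathcal P(R)\to\Sigma$ extending the inclusion of $R$, with $qL_X=\gamma_Xq$ for all $X\in\mathfrak g_1$.*
3. *$R$ has a bidifferential quantization on $\mathbb R^n$ that commutes with all local automorphisms.*

*Proof.* Assume 1 and put $q(S)f=(Q(S)f)(0)$. This map is $\mathfrak g_0$-equivariant. For $X\in\mathfrak g_1$, the Lie derivative $L_X$ of any tensor field vanishes at $0$. Evaluating
$$L_X(Q(S)f)=Q(L_XS)f+Q(S)L_Xf\tag{3}$$
at $0$ therefore gives $qL_X=\gamma_Xq$.

Equivariance under $\mathcal E$ shows that $q$ sends homogeneous polynomials of degree $l$ into $\Sigma^{k-l}$, and to zero if $l>k$. So $q|_R$ is the inclusion, and $q$ is equivariant under the identity component of $G_0$. Since $G_0$ preserves $\mathfrak g_1$, averaging over its finitely many components gives 2.

Assume 2. Let $Q$ be the translation-invariant bidifferential operator with $(Q(S)f)(0)=q(j^k_0S)f$. It is a $G_0$-equivariant quantization, and (3) holds at $0$ for all $X\in\mathfrak g$. Translations preserve $\mathfrak g$, so (3) holds everywhere. Translations, $G_0$ and the flows of $\mathfrak g_1$ generate all germs of automorphisms. This gives 3, which implies 1. ∎

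An operator that commutes with the local automorphisms of $\mathbb R^n$ is well defined on every locally flat manifold.

## 3. Proof of Theorem A

We attach to each point of $M$ a flat manifold, together with a canonical way of pulling tensor fields back to it. In the projective case this is a form of the normal coordinates of Veblen and Thomas [VT]. We show that the same construction works in the Fefferman–Graham ambient space.

### 3.1. Cones

In both geometries there is a manifold $\widetilde M$ with a torsion-free connection $\widetilde\nabla$ and an action $\delta_s$ of $\mathbb R_+$ by affine maps. The generator $Z$ of the action satisfies
$$\widetilde\nabla Z=\mathrm{id}.$$
There is also an invariant submanifold $C\subset\widetilde M$ that is a principal $\mathbb R_+$-bundle $\pi:C\to M$.

*Projective case.* Take $C=\widetilde M$ to be the Thomas cone [Th, Bo]. It is naturally associated with the projective structure. Its Christoffel symbols are universal polynomials in the jets of those of a representative connection.

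*Conformal case.* Here $C$ is the ray bundle of metrics in the conformal class. We use the following facts from [FG, Chapters 2–3].

- For each representative $g$ there is an ambient metric
$$\tilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g,$$
on a dilation-invariant neighbourhood of $C=\{\rho=0\}$ in $\mathbb R_+\times M\times\mathbb R$.
- For any ambient metric of this form, $\partial_\rho^jg_\rho|_{\rho=0}$ is a universal natural tensor of $g$. This holds for all $j$ if $n$ is odd, and for $j<n/2$ if $n$ is even.
- Given another representative $\hat g$, a dilation-equivariant diffeomorphism fixing $C$ pointwise turns $\tilde g$ into an ambient metric of this form for $\hat g$.

Take $Z=t\partial_t$. For any family $g_\rho$ we have $Z^\flat=d(\rho t^2)$ and $L_Z\tilde g=2\tilde g$, so $\widetilde\nabla Z=\mathrm{id}$. Moreover $C=\{\tilde g(Z,Z)=0\}$ and $TC=Z^\perp$.

For flat $\mathbb R^n$, in both geometries, $\widetilde M$ is an open cone in a vector space and $Z$ is the position field.

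### 3.2. The shifted exponential map

Fix $z\in C$. For $w\in T_z\widetilde M$ near $Z_z$, consider the geodesic
$$c(u)=\exp_z\bigl(u(w-Z_z)\bigr),\qquad 0\le u\le1.$$
Put $e(w)=c(1)$. Let $\tau(w):T_z\widetilde M\to T_{e(w)}\widetilde M$ be parallel transport along $c$.

**Lemma 2.** *For $w$ near $Z_z$ and $s$ near $1$,*
$$\tau(w)w=Z_{e(w)},\qquad e(sw)=\delta_s\,e(w),\qquad s\,\tau(sw)=(\delta_s)_*\tau(w).$$

*Proof.* Since $\widetilde\nabla Z=\mathrm{id}$, the fields $Y_0=Z-uc'$ and $Y_1=c'$ are parallel along $c$. Their sum is $w$ at $u=0$ and $Z$ at $u=1$. This proves the first identity.

Put $\Psi(s,u)=\delta_sc(u)$. For $Y$ parallel along $c$, define a field along $\Psi$ by
$$\widehat Y=s^{-1}(\delta_s)_*Y.$$
It is parallel in $u$, because $\delta_s$ is affine. The field $Y'=(\delta_s)_*Y$ is invariant under the flow of $Z$, and the connection is torsion free. Hence $\widetilde\nabla_ZY'=\widetilde\nabla_{Y'}Z=Y'$. Since $Z=s\,\partial_s\Psi$, it follows that $\widehat Y$ is also parallel in $s$.

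We have $\partial_s\Psi=\widehat Y_0+u\widehat Y_1$ and $\partial_u\Psi=s\widehat Y_1$, that is,
$$d\Psi=\widehat Y_0\,ds+\widehat Y_1\,d(su).$$
So $\Psi$ maps straight segments in the coordinates $(s,su)$ to geodesics. The segment from $(1,0)$ to $(s,s)$ stays in the region $0\le u\le1$. Its image starts at $z$ with velocity
$$(s-1)Z_z+s(w-Z_z)=sw-Z_z$$
and ends at $\delta_se(w)$. Every $\widehat Y$ is parallel along it. This proves the other two identities. ∎

### 3.3. The osculating flat manifold

Let $K_z$ be $T_z\widetilde M\setminus\{0\}$ in the projective case, and the set of nonzero null vectors in $T_z\widetilde M$ in the conformal case. The space of rays $F_z=K_z/\mathbb R_+$ carries the standard flat structure. It has the base point $o=[Z_z]$.

In the conformal case $\tau(w)$ is an isometry, so the first identity of Lemma 2 gives
$$\tilde g(Z,Z)_{e(w)}=\tilde g(w,w).$$
Hence $e$ maps null vectors into $C$, and $\tau(w)$ maps $T_wK_z=w^\perp$ onto $T_{e(w)}C$.

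In both geometries Lemma 2 now gives a germ of a map
$$\varphi:(F_z,o)\to(M,x),\qquad \varphi([w])=\pi(e(w)),\qquad x=\pi(z),$$
and isomorphisms induced by $\tau(w)$,
$$\Phi_{[w]}:\ T_{[w]}F_z=T_wK_z/\mathbb Rw\ \longrightarrow\ T_{e(w)}C/\mathbb RZ=T_{\varphi([w])}M.$$
The vectors $v\in T_wK_z$ and $sv\in T_{sw}K_z$ represent the same tangent vector of $F_z$. By the third identity, $\Phi_{[w]}$ therefore depends only on the ray $[w]$. In the conformal case it is a conformal linear map.

At $w=Z_z$, both $de$ and $\tau$ are the identity. Thus $d\varphi_o=\Phi_o$, and $\varphi$ is a local diffeomorphism. Away from $o$, the maps $\Phi$ and $d\varphi$ may differ.

Since $\Phi$ respects the $G_0$-structures, a section $f$ of any weighted tensor bundle pulls back by
$$(\Phi^*f)(y)=\Phi_y^{-1}f(\varphi(y)).$$
For an invariant multilinear differential operator $B$ on flat space, define
$$B_M(f_1,\dots,f_r)(x)=\Phi_o\Bigl(B(\Phi^*f_1,\dots,\Phi^*f_r)(o)\Bigr).\tag{4}$$

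This does not depend on the choice of $z$ over $x$. Indeed, $(\delta_s)_*$ induces an isomorphism of flat structures $F_z\to F_{\delta_sz}$. It intertwines $\varphi$ and $\Phi$, because $\delta_s$ is affine, preserves $Z$, and covers the identity of $M$.

The expression (4) is smooth in $x$ and is intrinsic to the cone. For flat $\mathbb R^n$, the maps $e$ and $\tau$ are identities, so $B_M=B$.

### 3.4. Naturality

Choose coordinates $y$ centred at $x$. In the projective case use the coordinate frame. In the conformal case arrange $g(x)=\eta$, take $z$ at $t=1$, and orthonormalize the coordinate frame by $(\eta^{-1}g)^{-1/2}$.

By the geodesic and transport equations, the Taylor coefficients of $e$ and $\tau$ are universal polynomials in the jets at $z$ of the Christoffel symbols of $\widetilde\nabla$. So (4) is a universal polynomial in the jets of the $f_i$ and of the connection, or of the family $g_\rho$. This proves naturality in the projective case.

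In the conformal case, the third fact in §3.1 shows that $(g,g_\rho)$ and the transformed pair $(\hat g,\hat g_\rho)$ give the same operator. For odd $n$, the second fact expresses these operators by one universal formula, evaluated at $g$ and at $\hat g$. Hence $B_M$ is natural.

Now let $n$ be even. We may assume that all bundles are irreducible. Then dilation invariance makes $B$ homogeneous, of total order $k$ say. The substitution $y=\epsilon y'$, $\rho=\epsilon^2\rho'$ turns $\tilde g$ into $\epsilon^2$ times the metric of the same form built from $g_{\epsilon^2\rho'}(\epsilon y')$. It leaves $\widetilde\nabla$ unchanged.

Consequently the polynomial (4) is homogeneous of weight $k$, where $\partial_y^\beta f_i$ has weight $|\beta|$ and $\partial_y^\beta\partial_\rho^jg_\rho$ has weight $|\beta|+2j$. If $k<n$, only terms with $j<n/2$ occur. The argument for odd $n$ then applies.

### 3.5. Quantizations

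Suppose $R$ has a flat quantization. Apply (4) to $B(S,f)=Q(S)f$, with $Q$ as in Lemma 1(3). The result has order at most $k$ in $f$.

If $j_x^{k-1}f=0$, then $j_o^{k-1}\Phi^*f=0$. Since $d\varphi_o=\Phi_o$, the terms of degree $k$ of $f$ and of $\Phi^*f$ correspond under $\Phi_o$. Therefore $B_M(S,\cdot)$ has principal symbol $S$, and $B_M$ is a natural quantization.

Finally, let $n$ be even and $k=2\ell>n$. Take densities of weights
$$\lambda=\frac{n-2\ell}{2n},\qquad \mu=\frac{n+2\ell}{2n}.$$
The operator $\Delta^\ell$ is invariant on flat space. Its symbol spans a trivial submodule $R\subset\Sigma^k$, which has the flat quantization $S\mapsto S\Delta^\ell$.

A natural quantization of $R$, applied to $S=1$, would give a natural conformally invariant operator between densities with principal part $\Delta^\ell$. Gover and Hirachi [GH] proved that there is no such operator when $n\ge4$ is even and $\ell>n/2$. This completes the proof of Theorem A. ∎

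## 4. Proof of Theorem B

By Theorem A, it suffices to decide when the map $q$ of Lemma 1 exists.

The algebra $\mathfrak{gl}_n$ acts on $\mathcal P(R)$ by $E_{ab}=L_{x^a\partial_b}=x^a\partial_b+\theta_{ab}$, where $\theta$ is its action on $R$. The formula for the Lie derivative gives
$$L_{x^c\mathcal E}=x^c(\mathcal E+|\alpha|)+\sum_ax^a\theta_{ca}=|\alpha|\,x^c+\sum_ax^aE_{ca}.$$
Thus $L_hs$ is the image under multiplication of
$$(|\alpha|+\Omega)(h\otimes s),\qquad \Omega=\sum_{a,b}E_{ab}\otimes E_{ba}.$$

The Casimir element of $\mathfrak{gl}_n$ acts on highest weight $\nu$ by $\sum_j\nu_j(\nu_j+n+1-2j)$. Hence $\Omega$ acts by $\nu_i+1-i$ on the component of $\mathbb R^{n*}\otimes R_\nu$ of highest weight $\nu+\varepsilon_i$. For $s\in R_\nu$ this gives
$$L_hs=\sum_i\bigl(|\alpha|+\nu_i+1-i\bigr)\,(hs)_{\nu+\varepsilon_i}.\tag{5}$$
By definition, $b_{\nu+\varepsilon_i}=(|\alpha|+\nu_i+1-i)\,b_\nu$.

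Let $b$ be the operator acting by $b_\nu$ on $R_\nu$. Then (5) says that
$$L_h(bs)=b(hs).$$
In particular $b(h_1\cdots h_lv)=L_{h_1}\cdots L_{h_l}v$ for $v\in R$. Any $q$ as in Lemma 1 therefore satisfies $qb=\kappa$, so $\kappa$ vanishes on $\ker b$.

Conversely, suppose that $\kappa$ vanishes on $\ker b$. We have $\mathcal P(R)=\operatorname{im}b\oplus\ker b$. Define $q(bs)=\kappa(s)$ and $q|_{\ker b}=0$. This is formula (1). The map $q$ is $G_0$-equivariant and extends the inclusion of $R$. On $\operatorname{im}b$ we have
$$qL_h(bs)=\kappa(hs)=\gamma_h\kappa(s)=\gamma_hq(bs).$$
The space $\ker b$ is $L_h$-stable by (5), because $b_\nu=0$ implies $b_{\nu+\varepsilon_i}=0$. So $qL_h$ and $\gamma_hq$ both vanish on it. ∎

**Example.** For densities with $\delta=\mu-\lambda$, we have $\alpha=(\delta,\dots,\delta,\delta-k)$. The map $\kappa$ can be nonzero only for $\nu=\alpha+l\varepsilon_n$. There it equals $\prod_{j=1}^l\bigl(j-k-(n+1)\lambda\bigr)$ times a nonzero contraction, while
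$$b_\nu=\prod_{j=1}^l\bigl((n+1)\delta-n-2k+j\bigr).$$
This recovers the coefficients $C_{k,l}$ and the exceptional weights of [MR1].

## 5. Proof of Theorem C

For odd $n$, Theorem A applies. Let $n$ be even. We show that the stated condition is sufficient for a natural quantization and necessary for a flat one.

Write symbols as polynomials in $\xi$. The irreducible components are $R_{r,\ell}=|\xi|^{2\ell}\mathcal H_r$, where $\mathcal H_r$ is the space of harmonic polynomials of degree $r$.

### 5.1. Sufficiency

We use two published results.

- Šilhan [Ši, §3] constructs a natural quantization of $R_{r,\ell}$ for every $\lambda$, unless $N$ is one of the numbers
$$2\ell+1-j,\quad \tfrac n2+r+2\ell-j\quad(1\le j\le\ell),\qquad n+r+2\ell+i-2\quad(1\le i\le r).\tag{6}$$
- For integers $1\le m\le n/2$, there is a natural operator $P_{2m}$ with principal part $\Delta^m$, from $\frac{n-2m}{2n}$-densities to $\frac{n+2m}{2n}$-densities [GJMS].

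All numbers in (6) are integers $\ge2$. This settles the case $N\notin\{2,3,\dots\}$.

Assume (2). Then $1\le m\le n/2$, and $P_{2m}$ acts on $\lambda$-densities. As in [Ši, Mi], we factor through invariant operators.

If $\ell\ge m$, write $S=|\xi|^{2m}S'$ and put $Q(S)=Q'(S')\circ P_{2m}$. Šilhan's quantization $Q'$ exists, because its shift is $N-2m\le1$.

If $\ell<m$, then $2\ell<N$, so $N$ is not in the first family in (6). The other numbers in (6) exceed $n/2$. The only remaining case is $n=4$, $N=3$, $m=2$, $(r,\ell)=(0,1)$. There $f$ is a function and $S=\psi|\xi|^2$, with $\psi$ a $\frac14$-density. Put $Q(S)f=P_2(\psi f)$.

### 5.2. Necessity

This part concerns the flat problem studied in [Mi], and we give a direct proof. Suppose that $N\ge2$ is an integer and that every $R_{r,\ell}$ has a map $q$ as in Lemma 1.

Complexify and use orthonormal coordinates. Write $\partial_i=\partial/\partial\xi_i$ and $J_{ji}=\xi_j\partial_i-\xi_i\partial_j$. The fields $|x|^2\partial_{x_i}-2x_i\mathcal E$ span $\mathfrak g_1$. The corresponding operators on $\mathcal P(R_{r,\ell})$ and on $\Sigma$ are
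$$L_i=|x|^2\partial_{x_i}-2x_i(\mathcal E+w)+2\sum_jx_jJ_{ji},\qquad w=N-r-2\ell,$$
$$\gamma_i=(2\,\xi\cdot\partial+n-2m)\,\partial_i-\xi_i\Delta_\xi .$$
The second formula follows by testing on $f=e^{x\cdot\xi}$.

**Step 1.** Take $r=0$ and $\ell=\lceil N/2\rceil$, so that $w\in\{0,-1\}$. Let $v=|\xi|^{2\ell}$, and let $h\neq0$ be a null vector. For $L_h=\sum h_iL_i$ and $\gamma_h=\sum h_i\gamma_i$ we have
$$L_hv=-2w\,(h\cdot x)\,v,\qquad L_h^2v=4w(w+1)(h\cdot x)^2v,$$
$$\gamma_h\bigl((h\cdot\xi)^a|\xi|^{2j}\bigr)=4j(j-m)\,(h\cdot\xi)^{a+1}|\xi|^{2j-2}.$$
If $w=0$, then $\gamma_hv=qL_hv=0$, so $m=\ell$. If $w=-1$, then $\ell\ge2$ and $\gamma_h^2v=0$, so $m\in\{\ell-1,\ell\}$. In both cases $m\in\{\lfloor N/2\rfloor,\lceil N/2\rceil\}$.

**Step 2.** Suppose $N>n/2$. Take $\ell=1$ and $r=N-1-n/2$, so that $w=n/2-1$. Put
$$d=n+2r-2,\qquad a=4(1-m),\qquad c=d+2-2m=2(N-1-m).$$
For $0\ne H\in\mathcal H_r$ set
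$$v=|\xi|^2H,\qquad H_i^-=|\xi|^2\partial_iH,\qquad H_i^+=\xi_iH-H_i^-/d.$$
Thus $H_i^+$ is the harmonic part of $\xi_iH$. The formula for $\gamma_i$ gives
$$\gamma_iv=aH_i^++\frac{(d+2)c}{d}H_i^-,$$
$$\sum_i\gamma_iH_i^+=c\Bigl(n+r-\frac{2r}d\Bigr)H,\qquad \sum_i\gamma_iH_i^-=arH.$$

The only $O(n)$-types common to $\mathbb C^n\otimes\mathcal H_r$ and $S^{r+1}\mathbb C^n$ are $\mathcal H_{r\pm1}$, each with multiplicity one. (The type $\mathcal H_{r-1}$ is absent if $r=0$.) Hence $q(x_iv)=AH_i^++BH_i^-$, with constants $A,B$ independent of $H$ and $i$. Using
$$\sum_j(J_{ji}H)_j^+=-rH_i^+,\qquad \sum_j(J_{ji}H)_j^-=(n+r-2)H_i^-,$$
we obtain $q(L_iv)=-dAH_i^++dBH_i^-$. This equals $\gamma_iv$, so
$$q(x_iv)=-\frac ad\,H_i^++\frac{(d+2)c}{d^2}\,H_i^- .$$

Now $\sum_iL_i(x_iv)=(n-2-2w)|x|^2v=0$. Applying $q$ gives
$$0=\sum_i\gamma_i\,q(x_iv)=-\frac{(n-2)(n+2r)}{d^2}\,ac\,H .$$
Therefore $m\in\{1,N-1\}$. Together with Step 1, this forces $N\le3$. So (2) holds. ∎

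## 6. Proof of Theorem D

### 6.1. Conventions

See [ČS] for parabolic geometries. Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak p_+$ be a graded real semisimple Lie algebra, and let $P=G_0\ltimes\exp\mathfrak p_+$. The modules $V,W$ are finite-dimensional irreducible $G_0$-modules on which the grading element acts by real scalars. They are extended trivially to $P$. All $G_0$-modules below are completely reducible, so taking $G_0$-invariants is exact.

On a regular geometry $(\mathcal G\to M,\omega)$, a derivative along $T^{-i}M$ has weighted order at most $i$. Weighted principal symbols are sections of
$$\Sigma^k=U(\mathfrak g_-)_{-k}\otimes V^*\otimes W.$$
For $|1|$-gradings these are the usual symbols. Here *flat* means bidifferential and $G$-invariant on $G/P$. Our natural operators are given by universal formulas in the vector fields $\omega^{-1}(Y)$, $Y\in\mathfrak g$.

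Let $\mathcal M(E)=U(\mathfrak g)\otimes_{U(\mathfrak p)}E^*$. Grade it by order, so that $\mathcal M(E)_j=U(\mathfrak g_-)_{-j}\otimes E^*$. We use two standard consequences of the duality between jets and these modules (see [ČS, Kr]).

- $E$ is $j$-generic exactly when $\mathcal M(E)$ has no nonzero $\mathfrak p_+$-invariant vector of order $1,\dots,j$.
- Invariant bidifferential operators $R\times V\to W$ on $G/P$ are the elements of $(\mathcal M(R)\otimes\mathcal M(V)\otimes W)^P$.

For $R\subset\Sigma^k$, the grading element forces such an element to have total order $k$. Its component in $R^*\otimes\mathcal M(V)_k\otimes W=\operatorname{Hom}(R,\Sigma^k)$ gives the principal symbol in the second argument.

### 6.2. A vanishing lemma

In a graded $\mathfrak p_+$-module, $\mathfrak g_i$ lowers the order by $i$. Cohomology inherits the grading: a $1$-cochain has order $k$ if it sends each $\mathfrak g_i$ to order $k-i$.

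**Lemma 3.** *Let $E$ be $j$-generic, and let $L$ be a graded $\mathfrak p_+$-module concentrated in orders $\ge a$. Then*
$$H^1(\mathfrak p_+,L\otimes\mathcal M(E))_k=0\qquad\text{for }k\le j+a.$$

*Proof.* Consider the Shapovalov map
$$\mathcal M(E)\to\bigoplus_i\operatorname{Hom}(U(\mathfrak p_+)_i,E^*),\qquad x\mapsto\bigl(u\mapsto(ux)_0\bigr).$$
It is a graded $\mathfrak p_+$-map and is the identity in order $0$. A nonzero kernel element of least order is $\mathfrak p_+$-invariant. So the map is injective in orders $\le j$. It is bijective in those orders, since $\dim\mathfrak g_i=\dim\mathfrak g_{-i}$.

The target is coinduced, so its $H^1$ vanishes by Shapiro's lemma. Cochains of order $\le j$ involve only vectors of order $\le j$. Thus $H^1(\mathfrak p_+,\mathcal M(E))_i=0$ for $i\le j$.

Filter $L$ by the submodules $L_{\le i}$. Their successive quotients are trivial modules, and only finitely many contribute in order $k$. The long exact sequences give the result. ∎

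### 6.3. Semi-holonomic modules

We use the semi-holonomic Verma modules of Eastwood and Slovák [ES], in the following form.

Let $\bar{\mathfrak g}$ be the Lie algebra generated by the vector space $\mathfrak g$, subject only to the relations that $[A,Y]$ is the bracket of $\mathfrak g$ for $A\in\mathfrak p$ and $Y\in\mathfrak g$. It is graded, $P$ acts on it, and it maps onto $\mathfrak g$. Let $\mathfrak k$ be the kernel of this map.

Let $\mathfrak f\subset\bar{\mathfrak g}$ be the subalgebra generated by $\mathfrak g_-$. The Jacobi identity and induction on bracket length give $[\mathfrak p,\mathfrak f]\subset\mathfrak f+\mathfrak p$. Hence $\bar{\mathfrak g}=\mathfrak f\oplus\mathfrak p$. It follows that $\mathfrak k\subset\mathfrak f$, and that $\mathfrak k$ lies in degrees $\le-2$.

Put
$$\overline{\mathcal M}(E)=U(\bar{\mathfrak g})\otimes_{U(\mathfrak p)}E^*=U(\mathfrak f)\otimes E^*,\qquad I=\mathfrak k\,U(\mathfrak k).$$
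By the Poincaré–Birkhoff–Witt theorem, $\overline{\mathcal M}(E)$ is free over $U(\mathfrak k)$, and $\overline{\mathcal M}(E)/I\overline{\mathcal M}(E)=\mathcal M(E)$. Multiplication therefore gives isomorphisms of graded $\mathfrak p$-modules
$$(I^a/I^{a+1})\otimes\mathcal M(E)\ \cong\ I^a\overline{\mathcal M}(E)/I^{a+1}\overline{\mathcal M}(E).\tag{7}$$
Here $\mathfrak p$ acts on $I^a/I^{a+1}$ by the adjoint action, and this factor lies in orders $\ge2a$.

Every Cartan connection satisfies $[\omega^{-1}(A),\omega^{-1}(Y)]=\omega^{-1}([A,Y])$ for $A\in\mathfrak p$. So for a section $f\in C^\infty(\mathcal G,E)^P$, the rule
$$Y_1\cdots Y_r\otimes\varepsilon\ \longmapsto\ \omega^{-1}(Y_1)\cdots\omega^{-1}(Y_r)\langle\varepsilon,f\rangle$$
defines a $P$-equivariant map $\overline{\mathcal M}(E)\to C^\infty(\mathcal G)$. Each element of
$$(\overline{\mathcal M}(R)\otimes\overline{\mathcal M}(V)\otimes W)^P$$
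thus defines a natural bidifferential operator. On $G/P$, this is the operator defined by its image in $\mathcal M(R)\otimes\mathcal M(V)\otimes W$.

By regularity, the fields $\omega^{-1}(Y)$, $Y\in\mathfrak g_-$, satisfy the relations of $\mathfrak g_-$ modulo lower weighted order. So the same image determines the principal symbol on every regular geometry.

### 6.4. The assertions

**Part 1.** Let $K$ be the kernel of the surjection
$$\overline{\mathcal M}(R)\otimes\overline{\mathcal M}(V)\to\mathcal M(R)\otimes\mathcal M(V).$$
By (7), $K$ has a filtration, finite in each order, with quotients
$$(I^a/I^{a+1})\otimes(I^b/I^{b+1})\otimes\mathcal M(R)\otimes\mathcal M(V),\qquad a+b\ge1.$$
Let $E\in\{R,V\}$ be $(k-2)$-generic. Each quotient has the form $L\otimes\mathcal M(E)$ with $L$ in orders $\ge2$. Lemma 3 gives $H^1(\mathfrak p_+,K)_k=0$.

So every $\mathfrak p_+$-invariant of order $k$ lifts. Tensoring with $W$ and taking $G_0$-invariants proves Part 1.

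**Part 2.** The subspace $R^*\otimes\mathcal M(V)_k$ consists of $\mathfrak p_+$-invariants of order $k$ in
$$\mathcal M(R)\otimes\bigl(\mathcal M(V)_{\le k}/\mathcal M(V)_{<k}\bigr).$$
The obstruction to lifting them to $\mathcal M(R)\otimes\mathcal M(V)_{\le k}$ lies in $H^1(\mathfrak p_+,\mathcal M(R)\otimes\mathcal M(V)_{<k})_k$. This group vanishes by Lemma 3.

Tensor with $W$ and take $G_0$-invariants. The inclusion $R\to\Sigma^k$ then lifts to a flat quantization, and Part 1 extends it to a natural one.

**Part 3.** For $j\le k$, let $\mathcal B_j$ be the space of invariant bidifferential operators $\Sigma^j\times V\to W$ on $G/P$. Consider the submodule $\mathcal M(\Sigma^j)_{<j}\otimes\mathcal M(V)$.

Its $H^1$ vanishes in order $j$ by Lemma 3. Its $H^0$ also vanishes in order $j$: filter the first factor by order, and use that $\mathcal M(V)$ has no invariants of order $1,\dots,j$. Passing to the quotient by this submodule gives
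$$\mathcal B_j\cong(\mathcal M(\Sigma^j)_j\otimes V^*\otimes W)^{G_0}\cong\operatorname{End}_{G_0}(\Sigma^j).$$

So the principal symbol map $\sigma:\mathcal B_j\to\operatorname{End}_{G_0}(\Sigma^j)$ is a linear map between spaces of equal finite dimension. Its image is stable under precomposition with $\operatorname{End}_{G_0}(\Sigma^j)$. The image therefore contains the identity exactly when $\sigma$ is surjective. Thus $\Sigma^j$ has a flat quantization if and only if $\ker\sigma=0$.

The leading symbol of a nonzero element of $\ker\sigma$ is a nonzero invariant operator $\Sigma^j\to\Sigma^i$ with $i<j$. If there are no such operators, flat quantizations exist, and Part 1 extends them.

Conversely, suppose quantizations $Q_0,\dots,Q_k$ exist and $D:\Sigma^j\to\Sigma^i$ is such an operator. Then $Q_i\circ D$ is a nonzero element of $\ker\sigma$, a contradiction.

**Genericity.** Complexify, and let $\mu$ be one of the finitely many $\mathfrak g_0$-highest weights of $V^*$. Twisting by $\lambda$-densities replaces $\mu$ by $\mu-\lambda\chi$, where $\chi$ is the sum of the roots of $\mathfrak p_+$.

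A nonzero $\mathfrak p_+$-invariant of order $1,\dots,k$ yields a highest weight vector of weight $\mu-\lambda\chi-\beta$. Here $\beta$ belongs to a finite set independent of $\lambda$. It is a sum of positive roots, at least one of which is a root of $\mathfrak p_+$. Equality of Casimir eigenvalues gives
$$2\langle\mu-\lambda\chi+\varrho,\beta\rangle=\langle\beta,\beta\rangle,$$
where $\varrho$ is half the sum of the positive roots.

The weight $\chi$ is orthogonal to the roots of $\mathfrak g_0$ and pairs positively with those of $\mathfrak p_+$. Hence $\langle\chi,\beta\rangle>0$, and each pair $(\mu,\beta)$ excludes at most one value of $\lambda$. ∎

## References

- [Bo] M. Bordemann, *Sur l'existence d'une prescription d'ordre naturelle projectivement invariante*, arXiv:math/0208171.
- [CG] C. H. Conley, D. Grantcharov, *Quantization and injective submodules of differential operator modules*, arXiv:1412.8071.
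- [CLY] J. S. Case, Y.-J. Lin, W. Yuan, *Curved versions of the Ovsienko–Redou operators*, Int. Math. Res. Not. (2023).
- [ČS] A. Čap, J. Slovák, *Parabolic Geometries I*, Amer. Math. Soc., 2009.
- [ČŠ] A. Čap, J. Šilhan, *Equivariant quantizations for AHS-structures*, Adv. Math. 224 (2010); arXiv:0904.3278.
- [ES] M. Eastwood, J. Slovák, *Semiholonomic Verma modules*, J. Algebra 197 (1997).
- [FG] C. Fefferman, C. R. Graham, *The Ambient Metric*, Ann. of Math. Studies 178 (2012); arXiv:0710.0919.
- [GH] A. R. Gover, K. Hirachi, *Conformally invariant powers of the Laplacian: a complete nonexistence theorem*, J. Amer. Math. Soc. 17 (2004).
- [GJMS] C. R. Graham, R. Jenne, L. Mason, G. Sparling, *Conformally invariant powers of the Laplacian, I: Existence*, J. London Math. Soc. 46 (1992).
- [Ha] S. Hansoul, *Existence of natural and projectively equivariant quantizations*, Adv. Math. 214 (2007); arXiv:math/0601518.
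- [Kr] J. Kroeske, *Invariant bilinear differential pairings on parabolic geometries*, thesis, Adelaide, 2008; arXiv:0904.3311.
- [Mi] J.-P. Michel, *Conformally equivariant quantization – a complete classification*, SIGMA 8 (2012), 022; arXiv:1102.4065.
- [MR1] P. Mathonet, F. Radoux, *Natural and projectively equivariant quantizations by means of Cartan connections*, arXiv:math/0606554.
- [MR2] P. Mathonet, F. Radoux, *Cartan connections and natural and projectively equivariant quantizations*, J. London Math. Soc. 76 (2007); arXiv:math/0606556.
- [MR3] P. Mathonet, F. Radoux, *Existence of natural and conformally invariant quantizations of arbitrary symbols*, J. Nonlinear Math. Phys. 17 (2010).
- [Ši] J. Šilhan, *Conformally invariant quantization – towards complete classification*, Differential Geom. Appl. 33 (2014); arXiv:0903.4798.
- [Th] T. Y. Thomas, *A projective theory of affinely connected manifolds*, Math. Z. 25 (1926).
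- [VT] O. Veblen, J. M. Thomas, *Projective normal coordinates for the geometry of paths*, Proc. Nat. Acad. Sci. USA 11 (1925).
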